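\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent\mbox{\bf Proof.}}{\mbox{$\dashv$}\bigskip}

\def\HA{{\sf HA}}
\def\PA{{\sf PA}}
\def\EA{{\sf EA}}
\def\CT{\mathsf{CT_0}}
\def\ECT{\mathsf{ECT_0}}
\def\CB{\mathsf{CT}_{\Box}}
\def\CW{\mathsf{CT}_{\Box}^{-}}
\def\MP{{\sf MP}}
\def\Ans{{\sf Ans}}
\def\Loc{{\sf Loc}}
\def\Bad{{\sf Bad}}
\def\TT{{\sf T}}
\def\M{{\mathfrak M}}
\def\K{{\bf K}}
\def\LL{\mathcal{L}}
\def\N{\mathbb{N}}
\def\dn{\mathbin{\Downarrow}}
\def\out{{\sf out}}
\def\ret{{\sf ret}}
\def\ask{{\sf ask}}
\def\comp{{\sf comp}}
\def\trace{{\sf trace}}
\def\gen{{\sf gen}}
\def\pair{{\sf pair}}
\def\bx{{\sf box}}
\def\cs{{\sf case}}
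\def\now{{\sf now}}
\def\wit{{\sf wit}}
\newcommand{\tp}[1]{\langle #1\rangle}
\newcommand{\lt}[2]{{\sf let}\ #1\leftarrow #2\ {\sf in}\ }

\begin{document}
\title{G\"odel's translation remains faithful under Church's thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"odel's translation $A\mapsto A^\Box$ embeds Heyting Arithmetic, $\HA$, faithfully into Shapiro's Epistemic Arithmetic, $\EA$. Flagg showed that $\EA$ is consistent with Epistemic Church's Thesis, $\CB$, which asserts Church's thesis for every relation of the form $\Box\phi$. Together these results raise a question: {\it Which intuitionistic sentences have translations that are provable in $\EA+\CB$?} They were known to include the theorems of $\HA+\CT$ and to be Kleene realizable. We prove that they are exactly the theorems of $\HA+\CT$, and that the translation stays faithful over every extension of this theory. In particular, $\CB$ yields neither Markov's principle nor the extended Church's thesis. The proof establishes an existence property for $\Box$ relative to a prescribed intuitionistic diagram. It uses a realizability whose realizers query the diagram and may receive any correct answer. A second construction shows that $\EA+\CB$ has the modal disjunction and existence properties for all formulas. We also show that the weak form of the thesis, with no box in its conclusion, does not prove the translation of $\CT$.
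\end{abstract}

\section{Introduction}
Epistemic Arithmetic ($\EA$), introduced by Shapiro in \cite{sh}, is Peano Arithmetic with an $\sf S4$ operator $\Box$, read as ``it is provable in principle that''. It was designed to contain classical and constructive arithmetic at the same time. Its constructive part is reached through G\"odel's translation $A\mapsto A^\Box$, and Goodman proved in \cite{go84} that this part is exactly $\HA$. The most studied additional principle for $\EA$ is Epistemic Church's Thesis:
$$\Box\forall x\exists y\,\Box\phi(x,y)\to\exists e\,\Box\forall x\exists u\,\big(T(e,x,u)\land\Box\phi(x,U(u))\big).$$
It is often called $\sf ECT$. We write $\CB$, to keep it apart from the extended Church's thesis $\ECT$. Flagg proved in \cite{fl} that $\EA+\CB$ is consistent, and this theory proves the translation of the intuitionistic Church's thesis $\CT$. The theorems of Goodman and Flagg leave the following question open.
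\begin{problem}\label{p1}
Does $\EA+\CB\vdash A^\Box$ imply $\HA+\CT\vdash A$?
\end{problem}
If $\phi$ were restricted to translations of intuitionistic formulas, a positive answer would follow at once from Goodman's theorem. But $\phi$ is arbitrary. So $\CB$ also applies to relations defined by mixing classical logic with $\Box$, and these have no evident counterpart in the language of $\HA$. The problem asks whether Church's thesis for such relations has new intuitionistic consequences.

We review what is known. Flagg's consistency proof uses a realizability model. Goodman showed in \cite{go86} that on translated formulas Flagg's realizability agrees with Kleene's. So $A$ is Kleene realizable whenever $\EA+\CB\vdash A^\Box$. This bound does not decide Problem \ref{p1}, since Markov's principle and $\ECT$ are realizable but are not provable in $\HA+\CT$. Rin and Walsh \cite{rw} generalized Flagg's model to other combinatory algebras and to set theory, and they point out that this semantic method says little about the strength of the axioms.

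Halbach and Horsten \cite{hh} studied the thesis proof-theoretically. They bounded its classical arithmetical consequences by $\PA$ with uniform reflection, and they proved the modal disjunction and existence properties for arithmetical formulas. See \cite{ko} for these properties in modal arithmetic generally, and \cite{amh} for the philosophical role of the thesis. Part of this literature uses a weak form $\CW$, with no box in the conclusion. We know of no answer to Problem \ref{p1} for either form.

Flagg and Friedman \cite{ff} gave a flexible proof of Goodman's theorem. They interpret classical negation as implication into an ``answer'' formula, and $\Box$ as a conjunction over a family of answers. To verify $\CB$ in this way, one wants the interpretation of $\exists y\Box\phi$ to be one of the answers. That interpretation is itself defined from the family, so the argument is circular in first-order arithmetic. What is missing is an existence property for $\Box$.

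Our plan resembles an argument of Khaniki \cite{kh}. To put a prescribed structure $\M$ at the root of a Kripke model of $\HA$, he proves the existence property for $\HA+\ECT$ together with the diagram of $\M$. He extracts a realizer from a proof and evaluates it in $\M$, so that the diagram records the witness. We also obtain an existence property by evaluating realizers against a prescribed diagram. Our diagram, however, consists of the formulas that hold in a model of $\HA+\CT$. It is not quantifier-free and it has no canonical witnesses, so realizers have to query it and must work whichever correct answer they receive.

Our first construction carries this out inside $\HA+\CT$. The answers of Flagg and Friedman are replaced by the domains of programs with queries. This family is arithmetical, and it is large enough to give the existence property (Theorem \ref{ep}). A second kind of query turns a computation that depends on the diagram into an ordinary recursive function (Lemma \ref{ans} and Theorem \ref{church}). As a result, Problem \ref{p1} has a positive answer (Theorem \ref{main}), and so has its version over any extension of $\HA+\CT$ (Corollary \ref{ext}). The second construction extends the disjunction and existence properties of \cite{hh} to all modal formulas (Theorem \ref{nep}). In Section \ref{weak} we show that the intuitionistic part of $\EA+\CW$ is strictly smaller than $\HA+\CT$.

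Several ingredients come from elsewhere. The clauses for the classical connectives are those of classical realizability in continuation-passing style \cite{kr,sr}. Reading $\Box$ as realizability for all answer sets is Flagg's idea. Oracles that make realizability agree with truth go back to Goodman \cite{go78}, and our notion of termination is the one used in fair testing \cite{rv}.

\section{Preliminaries}
\subsection{Arithmetical theories}
The language $\LL$ has equality and a symbol for each primitive recursive function. Primitive recursive relations are written as equations, and $\bot$ is $0=1$. We fix a primitive recursive pairing bijection $\tp{x,y}$ with projections $(z)_0$ and $(z)_1$. Longer tuples are nested to the right. $T$ and $U$ are Kleene's predicate and result function, and $\HA$ proves that $T(e,x,u)$ holds for at most one $u$.

The letters $A,B,C$ denote formulas of $\HA$. All schemata may have parameters. Church's thesis is the schema
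$$\CT:\qquad\forall x\exists y\,A(x,y)\to\exists e\forall x\exists u\,\big(T(e,x,u)\land A(x,U(u))\big).$$

Modal formulas $\phi,\psi,\chi$ are built from equations by $\to$, $\forall$ and $\Box$. In them we use the abbreviations
$$\neg\phi:=\phi\to\bot,\quad\phi\land\psi:=\neg(\phi\to\neg\psi),\quad\phi\lor\psi:=\neg\phi\to\psi,\quad\exists x\phi:=\neg\forall x\neg\phi.$$
$\EA$ has the following axioms.
\begin{enumerate}
\item $\phi\to(\psi\to\phi)$, \ $(\phi\to(\psi\to\chi))\to((\phi\to\psi)\to(\phi\to\chi))$, \ and $\neg\neg\phi\to\phi$.
\item $\forall x\phi(x)\to\phi(t)$, \ and $\forall x(\phi\to\psi)\to(\phi\to\forall x\psi)$ for $x$ not free in $\phi$.
\item $x=x$, \ the defining equations of the function symbols, \ and $\neg Sx=0$.
\item $x=y\to(\phi(x)\to\phi(y))$.
\item $\phi(0)\to(\forall x(\phi(x)\to\phi(Sx))\to\forall x\phi(x))$.
\item $\Box\phi\to\phi$, \ $\Box\phi\to\Box\Box\phi$, \ and $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$.
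\end{enumerate}
Its rules are modus ponens, generalization and necessitation. In an extension of $\EA$ the rules apply to the new axioms as well. The schema $\CB$ was displayed in the Introduction. Its weak form is
$$\CW:\qquad\Box\forall x\exists y\,\Box\phi(x,y)\to\exists e\forall x\exists u\,\big(T(e,x,u)\land\phi(x,U(u))\big).$$
Each instance of $\CW$ follows in $\EA$ from the corresponding instance of $\CB$.

\begin{definition}
G\"odel's translation is $A^\Box:=\Box A^\circ$, where
\begin{enumerate}
\item $A^\circ:=A$ if $A$ is an equation,
\item $(A\star B)^\circ:=A^\Box\star B^\Box$ for $\star\in\{\land,\lor,\to\}$,
\item $(Qx\,A)^\circ:=Qx\,A^\Box$ for $Q\in\{\forall,\exists\}$.
\end{enumerate}
\end{definition}
The other usual versions of the translation are equivalent to this one in $\EA$.

\begin{theorem}\label{easy}
If $\HA\vdash A$, then $\EA\vdash A^\Box$. If $\HA+\CT\vdash A$, then $\EA+\CB\vdash A^\Box$.
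\end{theorem}
\begin{proof}
The first statement is in \cite{sh}. For the second, it suffices to derive the translation of $\CT$. $\EA$ proves
\begin{gather*}
s=t\to\Box(s=t),\qquad\exists y\Box\phi\to\Box\exists y\Box\phi,\\
\Box\phi\land\Box\psi\to\Box(\Box\phi\land\Box\psi),\qquad\Box\forall x\phi\to\Box\forall x\Box\phi.
\end{gather*}
Hence the translations of the premise and the conclusion of $\CT$ are equivalent to the premise and the conclusion of $\CB$ for $\phi:=A^\circ$. Now apply necessitation.
\end{proof}

\subsection{Computations with queries}
Take a standard deterministic machine and add one instruction. It issues a number $q$, the {\it query}, and the computation resumes when some number $v$, the {\it answer}, is supplied. A {\it process} is a code of a configuration. We write $a\cdot m$ for the process that starts the program $a$ on input $m$.

A {\it run} of a process $p$ is a finite sequence of successive configurations starting with $p$, together with the pairs $\tp{q,v}$ used along the way. These pairs are the {\it exchanges} of the run. A run $\rho$ is {\it complete} if it ends by halting, and then $\out(\rho)$ is its output. Answers are arbitrary, and a repeated query may receive a different answer. All these notions are primitive recursive. We choose the coding so that a run is larger than each query in it.

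\begin{definition}
Let $\Ans(q,v)$ be an $\LL$ formula.
\begin{enumerate}
\item A run is {\it legal} if all its exchanges satisfy $\Ans$.
\item $p\dn$ means that every legal run of $p$ extends to a complete legal run.
\item For a definable set $Z$, $p\dn Z$ means that $p\dn$ and that every complete legal run of $p$ has its output in $Z$.
\end{enumerate}
\end{definition}
These are arithmetical formulas. They do not say that all sequences of legal answers lead to termination, which would be a $\Pi^1_1$ condition.

We use the following notation. Here $f(m)$ is a term, possibly with other variables, whose values are regarded as processes.
\begin{itemize}
\item The process $\ret(m)$ outputs $m$.
\item The process $\ask(q)$ issues the query $q$ and outputs the answer.
\item The process $\comp(e,x)$ searches for $u$ with $T(e,x,u)$ and outputs it.
\item The process $\lt{m}{p}f(m)$ simulates $p$ and, when $p$ outputs $m$, continues as $f(m)$.
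\item The program $\Lambda m.f(m)$, on input $m$, computes $f(m)$ and continues as this process.
\end{itemize}
By the $s$-$m$-$n$ theorem each of these is primitive recursive in its free variables, so it is a term of $\LL$. None of them depends on $\Ans$. Patterns such as $\Lambda\tp{a,k}.f$ are read using the projections.

\begin{lemma}\label{proc}
For every formula $\Ans$ and every definable $Z$, $\HA$ proves:
\begin{enumerate}
\item If $p\dn Z$, then $p$ has a complete legal run, and $Z$ is inhabited.
\item $\ret(m)\dn Z$ iff $m\in Z$.
\item $\ask(q)\dn Z$ iff $\exists v\,\Ans(q,v)$ and $\forall v(\Ans(q,v)\to v\in Z)$.
\item $\comp(e,x)\dn Z$ iff $\exists u(T(e,x,u)\land u\in Z)$.
\item $(\Lambda m.f(m))\cdot n\dn Z$ iff $f(n)\dn Z$.
\item $(\lt{m}{p}f(m))\dn Z$ iff $p\dn\{m\mid f(m)\dn Z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, extend the run with no steps. Statements 2--5 hold because the machine is deterministic between queries.

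For 6, a run of the composite process consists either of a run of $p$, or of a complete run of $p$ with some output $m$ followed by a run of $f(m)$. We can decide which case holds. Assume the right side. In the first case, complete the run of $p$ and then use 1 for $f(m)$. In the second case, complete the run of $f(m)$. All outputs lie in $Z$.

Now assume the left side. A legal run of $p$ gives a legal run of the composite, and a completion of the latter contains a completion of the former. A complete legal run of $p$ with output $m$, followed by a legal run of $f(m)$, is also a legal run of the composite. Hence $f(m)\dn Z$.
\end{proof}

We will use this lemma without mention.

\subsection{Kripke models}
A Kripke model $\K$ assigns an $\LL$ structure $\M_k$ to each node $k$ of a partial order, so that $\M_k$ is a substructure of $\M_{k'}$ when $k\le k'$. Intuitionistic forcing $k\Vdash A$ is defined as usual \cite{tv}. The same model interprets modal formulas. Equations, $\to$ and $\forall$ are evaluated classically at each node, and $k\models\Box\phi$ iff $k'\models\phi$ for all $k'\ge k$. Then $k\Vdash A$ iff $k\models A^\Box$. If all nodes satisfy $\EA$, then every $\M_k$ is a model of $\PA$.

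We need the strong completeness of quantified $\sf S4$ (see \cite{gss}), in the following form. Let $\TT$ extend $\EA$, and let $\Sigma$ be a set of modal sentences with countably many new constants. If $\TT$ refutes no finite conjunction from $\Sigma$, then there is a rooted Kripke model whose nodes satisfy $\TT$ and whose root satisfies $\Sigma$. Equality can be taken to be identity, because $\EA$ proves $s=t\to\Box(s=t)$ and $s\ne t\to\Box(s\neq t)$.

\section{Realizability constructions for Epistemic Arithmetic}
\subsection{The first construction}
Until Lemma \ref{ans}, the formula $\Ans$ is arbitrary. For a program $c$, put
$$X_c:=\{m\mid c\cdot m\dn\}.$$
These are our answer sets. They include $\N$ and $\varnothing$. By Lemma \ref{proc},
\begin{equation}\label{seq}
p\dn X_c\quad\text{iff}\quad(\lt{m}{p}c\cdot m)\dn.
\end{equation}

\begin{definition}\label{real}
For each modal formula $\phi$ we define $\LL$ formulas $k\in\|\phi\|_c$, $a\in|\phi|_c$ and $a\in[\phi]$ by recursion on $\phi$. Their other free variables are those of $\phi$.
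\begin{enumerate}
\item $k\in\|s=t\|_c$ iff $s\neq t$.
\item $\tp{a,k}\in\|\phi\to\psi\|_c$ iff $a\in|\phi|_c$ and $k\in\|\psi\|_c$.
\item $\tp{n,k}\in\|\forall x\phi(x)\|_c$ iff $k\in\|\phi(n)\|_c$.
\item $k\in\|\Box\phi\|_c$ iff $k\cdot a\dn X_c$ for all $a\in[\phi]$.
\item $a\in|\phi|_c$ iff $a\cdot k\dn X_c$ for all $k\in\|\phi\|_c$.
\item $a\in[\phi]$ iff $a\in|\phi|_c$ for all $c$.
\end{enumerate}
A formula $\phi$ is {\it realized} in a theory if the theory proves $r\in[\phi]$ for some term $r$.
\end{definition}
The definition commutes with substitution of terms. Every number belongs to $\|\bot\|_c$. By substituting $0$, we may assume that $r$ contains only variables free in $\phi$.

Realizers will be assembled from the following terms, in which $f$ is a term.
\begin{align*}
a*b&:=\Lambda k.\,a\cdot\tp{b,k}, & \gen(y.f)&:=\Lambda\tp{y,k}.\,f\cdot k,\\
\pair(a,b)&:=\Lambda\tp{h,j}.\,h\cdot\tp{a,b,0}, & \now(p)&:=\Lambda k.\,\lt{r}{p}r\cdot k,\\
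\bx(a)&:=\Lambda k.\,k\cdot a, & \cs(a.f)&:=\Lambda\tp{b,k}.\,b\cdot(\Lambda a.\,f\cdot k).
\end{align*}

\begin{lemma}\label{rules}
$\HA$ proves the following statements, and also those obtained by replacing $|\cdot|_c$ by $[\cdot]$.
\begin{enumerate}
\item If $a\in|\phi\to\psi|_c$ and $b\in|\phi|_c$, then $a*b\in|\psi|_c$. If $a\in|\forall y\phi(y)|_c$, then $a*n\in|\phi(n)|_c$.
\item If $f(y)\in|\phi(y)|_c$ for all $y$, then $\gen(y.f)\in|\forall y\phi(y)|_c$.
\item If $a\in|\phi|_c$ and $b\in|\psi|_c$, then $\pair(a,b)\in|\phi\land\psi|_c$. If $b\in|\phi(n)|_c$, then $\pair(n,b)\in|\exists y\phi(y)|_c$.
\item If $p\dn|\phi|_c$, then $\now(p)\in|\phi|_c$.
\item If $a\in[\phi]$, then $\bx(a)\in|\Box\phi|_c$.
\item If $f(a)\in|\psi|_c$ for all $a\in[\phi]$, then $\cs(a.f)\in|\Box\phi\to\psi|_c$.
\end{enumerate}
Moreover, $\HA$ proves that $s=t$ implies $0\in[s=t]$, and that $a\in[s=t]$ implies $s=t$.
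\end{lemma}
\begin{proof}
Statements 1, 2, 4 and 5 restate clauses of Definition \ref{real}. For 3, if $\tp{h,j}\in\|\phi\land\psi\|_c$, then $h\in|\phi\to\neg\psi|_c$, and $\tp{a,b,0}\in\|\phi\to\neg\psi\|_c$. The existential case is the same, with $\forall y\neg\phi$ in place of $\phi\to\neg\psi$. For 6, let $b\in|\Box\phi|_c$ and $k\in\|\psi\|_c$. The hypothesis gives $\Lambda a.f\cdot k\in\|\Box\phi\|_c$, as required. The versions for $[\cdot]$ follow because the terms do not depend on $c$.

If $s=t$, then $\|s=t\|_c$ is empty. If $s\ne t$ and $a\in[s=t]$, then $a\cdot0\dn\varnothing$, which is impossible. Since equations are decidable, this proves the last claim.
\end{proof}

\begin{theorem}\label{sound}
Every axiom of $\EA$ is realized in $\HA$, by a term that does not depend on $\Ans$. The formulas realized in an extension of $\HA$ are closed under the rules of $\EA$.
\end{theorem}
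\begin{proof}
We follow the list of axioms.
\begin{enumerate}
\item Use $\Lambda\tp{a,b,k}.\,a\cdot k$ and $\Lambda\tp{f,g,a,k}.\,f\cdot\tp{a,g*a,k}$ for the first two. For the third, let $f\in|\neg\neg\phi|_c$ and $k\in\|\phi\|_c$. Then $\Lambda\tp{a,j}.\,a\cdot k\in|\neg\phi|_c$. So the axiom is realized by $\Lambda\tp{f,k}.\,f\cdot\tp{\Lambda\tp{a,j}.\,a\cdot k,\,0}$.
\item Use $\Lambda\tp{a,k}.\,a\cdot\tp{t,k}$ and $\Lambda\tp{f,a,n,k}.\,f\cdot\tp{n,a,k}$.
\item The equations are realized by $0$, and $\neg Sx=0$ is realized by $\Lambda\tp{a,k}.\,a\cdot0$.
\item Use the program that, on input $\tp{a,b,k}$, continues as $b\cdot k$ if $x=y$ and as $a\cdot0$ otherwise.
\item Define $I(a,f,0):=a$ and $I(a,f,n+1):=(f*n)*I(a,f,n)$. If $a\in|\phi(0)|_c$ and $f\in|\forall x(\phi(x)\to\phi(Sx))|_c$, then $I(a,f,n)\in|\phi(n)|_c$ by induction on $n$. Use $\Lambda\tp{a,f,n,k}.\,I(a,f,n)\cdot k$.
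\item Use $\cs(a.a)$, \ $\cs(a.\bx(\bx(a)))$ \ and \ $\cs(a.\cs(b.\bx(a*b)))$.
\end{enumerate}
The three rules are handled by $*$, $\gen$ and $\bx$.
\end{proof}

Next comes the existence property. Put
$$\pi:=\Lambda\tp{y,h,j}.\,h\cdot(\Lambda b.\,\ret\tp{y,b}),\qquad\wit(a):=a\cdot\tp{\pi,0}.$$

\begin{theorem}\label{ep}
(Existence property). For every modal formula $\phi(y)$, $\HA$ proves
$$a\in[\exists y\Box\phi(y)]\ \to\ \wit(a)\dn\{\tp{y,b}\mid b\in[\phi(y)]\}.$$
\end{theorem}
\begin{proof}
Call the displayed set $Z$, and assume $a\in[\exists y\Box\phi(y)]$. We first show that
\begin{equation}\label{half}
\text{if }Z\subseteq X_c,\text{ then }\wit(a)\dn X_c.
\end{equation}
Indeed, $Z\subseteq X_c$ gives $\Lambda b.\,\ret\tp{y,b}\in\|\Box\phi(y)\|_c$ for every $y$. Hence $\pi\in|\forall y\neg\Box\phi(y)|_c$, and so $\tp{\pi,0}\in\|\exists y\Box\phi(y)\|_c$. This proves (\ref{half}). Taking $X_c=\N$, we get $\wit(a)\dn$.

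We cannot take $X_c=Z$, since $Z$ need not be an answer set. Instead we test one output at a time. Let $m=\tp{y,b}$ be the output of a complete legal run of $\wit(a)$. Fix any $c'$ and any $k\in\|\phi(y)\|_{c'}$. We have to show $b\cdot k\dn X_{c'}$.

Let $c$ be the program that, on input $m'$, continues as $\lt{z}{b\cdot k}c'\cdot z$ if $m'=m$, and as $\ret(0)$ otherwise. By (\ref{seq}),
$$X_c=\{m'\mid m'=m\to b\cdot k\dn X_{c'}\}.$$
If $m'\in Z$ and $m'=m$, then $b\in[\phi(y)]$, so $b\cdot k\dn X_{c'}$. Thus $Z\subseteq X_c$. By (\ref{half}), every legal output of $\wit(a)$ lies in $X_c$. In particular $m\in X_c$, that is, $b\cdot k\dn X_{c'}$. As $c'$ and $k$ were arbitrary, $m\in Z$.
\end{proof}

\begin{corollary}\label{unbox}
$\HA$ proves that if $[\Box\phi]$ is inhabited, then so is $[\phi]$.
\end{corollary}
\begin{proof}
If $a\in[\Box\phi]$, then $\pair(0,a)\in[\exists y\Box\phi]$ for a new variable $y$. Apply Theorem \ref{ep}.
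\end{proof}

We now choose $\Ans$. There will be two kinds of queries. The first asks the diagram for a witness. The second asks for an ordinary recursive function that produces a complete legal run of $g\cdot x$ for each $x$. Such runs may contain queries of the second kind again, so $\Ans$ has to satisfy a fixed point equation.

\begin{lemma}\label{ans}
For every $\LL$ formula $D(z,v)$ there is an $\LL$ formula $\Ans$ such that $\HA$ proves:
\begin{enumerate}
\item $\Ans(\tp{0,z},v)\leftrightarrow D(z,v)$.
\item $\Ans(\tp{1,g},d)\leftrightarrow\forall x\exists w\,\big(T(d,x,w)\land U(w)\text{ is a complete legal run of }g\cdot x\big)$.
\end{enumerate}
In 2, legality refers to the same formula $\Ans$.
\end{lemma}
\begin{proof}
Let $\xi=\tp{\tp{i,z},v}$ be an exchange. Define $\Loc(\xi)$ to be the conjunction of
$$i=0\to D(z,v)$$
and
$$i\ne0\to\forall x\exists w\,\big(T(v,x,w)\land U(w)\text{ is a complete run of }z\cdot x\big).$$
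Write $\xi\rhd\xi'$ if $i\ne0$ and there are $x,w$ such that $T(v,x,w)$ holds and $\xi'$ is an exchange of $U(w)$. Neither definition mentions legality.

Let $\Ans(\xi)$ say that $\Loc(\xi_l)$ holds for every finite sequence $\xi=\xi_0\rhd\xi_1\rhd\dots\rhd\xi_l$ with $l\ge0$. Distinguishing the cases $l=0$ and $l>0$, $\HA$ proves
$$\Ans(\xi)\ \leftrightarrow\ \Loc(\xi)\land\forall\xi'(\xi\rhd\xi'\to\Ans(\xi')).$$
For $i=0$ this is statement 1. For $i=1$ it is statement 2, because $T(d,x,w)$ determines $w$.
\end{proof}

In the rest of this subsection, $\Ans$ is given by Lemma \ref{ans} for some $D$. The next proof contains the only use of $\CT$ in the construction.

\begin{theorem}\label{church}
Every instance of $\CB$ is realized in $\HA+\CT$.
\end{theorem}
\begin{proof}
Let $\Theta(e):=\forall x\exists u(T(e,x,u)\land\Box\phi(x,U(u)))$, so that the instance is $\Box\forall x\exists y\Box\phi\to\exists e\Box\Theta(e)$. Put $g(a):=\Lambda x.\,\wit(a*x)$. By the $s$-$m$-$n$ theorem there is a term $e(d)$ such that $\HA$ proves
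$$T(d,x,w)\to\exists u\,\big(T(e(d),x,u)\land U(u)=(\out(U(w)))_0\big).$$
Define
\begin{align*}
s(u,w)&:=\pair\big(u,\pair(0,\bx((\out(U(w)))_1))\big),\\
p(d,x)&:=\lt{w}{\comp(d,x)}\lt{u}{\comp(e(d),x)}\ret(s(u,w)),\\
\theta(d)&:=\gen(x.\,\now(p(d,x))).
\end{align*}

We argue in $\HA+\CT$. Let $a\in[\forall x\exists y\Box\phi(x,y)]$. By Theorem \ref{ep}, for every $x$,
\begin{equation}\label{gx}
g(a)\cdot x\dn\{\tp{y,b}\mid b\in[\phi(x,y)]\}.
\end{equation}
In particular, for every $x$ there is a complete legal run of $g(a)\cdot x$. This is an arithmetical statement of the form $\forall x\exists\rho$. Applying $\CT$ to it and using Lemma \ref{ans}, we get $\exists d\,\Ans(\tp{1,g(a)},d)$.

Let $d$ be any number with $\Ans(\tp{1,g(a)},d)$, and let $x$ be given. There is $w$ with $T(d,x,w)$, and $U(w)$ is a complete legal run of $g(a)\cdot x$. By (\ref{gx}) its output is a pair $\tp{y,b}$ with $b\in[\phi(x,y)]$. There is also $u$ with $T(e(d),x,u)$ and $U(u)=y$. By Lemma \ref{rules},
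$$s(u,w)\in\big[\exists u(T(e(d),x,u)\land\Box\phi(x,U(u)))\big],$$
and this is the output of $p(d,x)$. Hence $\theta(d)\in[\Theta(e(d))]$.

So the query $\tp{1,g(a)}$ has a legal answer, and each legal answer $d$ satisfies $\pair(e(d),\bx(\theta(d)))\in[\exists e\Box\Theta(e)]$. It follows that the instance is realized by
$$\cs\Big(a.\,\now\big(\lt{d}{\ask(\tp{1,g(a)})}\ret(\pair(e(d),\bx(\theta(d))))\big)\Big).$$
\end{proof}

It remains to choose the diagram $D$ so that realizability agrees with truth. Let $A$ be a formula without $\lor$, and list its existential subformulas as $\exists yB_i(\vec x_i,y)$ for $i<l$. Choose $D$ so that $\HA$ proves
\begin{equation}\label{diag}
D(\tp{i,\vec x_i},v)\leftrightarrow B_i(\vec x_i,v)\qquad(i<l),
\end{equation}
where an empty list of variables is coded by $0$. A finite conjunction of implications, one for each $i$, will do.

\begin{lemma}\label{truth}
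With this choice of $D$, for every subformula $B$ of $A$ there is a term $t_B$ such that $\HA$ proves
$$B\to t_B\in[B^\circ]\qquad\text{and}\qquad\exists a(a\in[B^\circ])\to B.$$
\end{lemma}
\begin{proof}
We use induction on $B$. By Lemma \ref{rules} and Corollary \ref{unbox}, the two statements for $B$ imply
$$B\to\bx(t_B)\in[B^\Box]\qquad\text{and}\qquad\exists a(a\in[B^\Box])\to B.$$
\begin{enumerate}
\item Equations. Take the term $0$ and use Lemma \ref{rules}.
\item $B\land C$. Take $\pair(\bx(t_B),\bx(t_C))$. Conversely, the two projections from $B^\Box\land C^\Box$ are theorems of $\EA$, so they are realized. Hence an element of $[B^\Box\land C^\Box]$ gives elements of $[B^\Box]$ and $[C^\Box]$.
\item $B\to C$. Take $\cs(a.\bx(t_C))$. If $B\to C$ holds and $a\in[B^\circ]$, then $B$ holds, so $C$ holds, and $\bx(t_C)\in[C^\Box]$. Thus the term lies in $[B^\Box\to C^\Box]$. Conversely, let $a\in[B^\Box\to C^\Box]$ and assume $B$. Then $a*\bx(t_B)\in[C^\Box]$, so $C$ holds.
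\item $\forall yB$. Take $\gen(y.\bx(t_B))$. Conversely, if $a\in[\forall yB^\Box]$, then $a*y\in[B^\Box]$ for every $y$.
\item $\exists yB_i$. Take
$$\now\big(\lt{y}{\ask(\tp{0,i,\vec x_i})}\ret(\pair(y,\bx(t_{B_i})))\big).$$
By Lemma \ref{ans} and (\ref{diag}), the legal answers to this query are exactly the witnesses of $\exists yB_i$. If there is one, then the term lies in $[\exists yB_i^\Box]$. Conversely, if $a\in[\exists y\Box B_i^\circ]$, then Theorem \ref{ep} gives $y$ and $b$ with $b\in[B_i^\circ(\vec x_i,y)]$. Hence $B_i(\vec x_i,y)$ holds.
\end{enumerate}
\end{proof}

\begin{theorem}\label{main}
For every $\LL$ formula $A$,
$$\EA+\CB\vdash A^\Box\quad\Longleftrightarrow\quad\HA+\CT\vdash A.$$
\end{theorem}
\begin{proof}
The direction from right to left is Theorem \ref{easy}. Assume $\EA+\CB\vdash A^\Box$. In $\HA$, the formula $B\lor C$ is equivalent to $\exists z((z=0\to B)\land(z\ne0\to C))$. So by Theorem \ref{easy} we may assume that $A$ does not contain $\lor$.

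Choose $D$ as in (\ref{diag}), and take $\Ans$ from Lemma \ref{ans}. By Theorems \ref{sound} and \ref{church}, $\HA+\CT$ proves $r\in[\Box A^\circ]$ for some term $r$. By Corollary \ref{unbox}, it proves that $[A^\circ]$ is inhabited. By Lemma \ref{truth}, it proves $A$.
\end{proof}

\begin{corollary}\label{ext}
For every set $\Gamma$ of $\LL$ sentences and every $A$,
$$\EA+\CB+\{B^\Box\mid B\in\Gamma\}\vdash A^\Box\quad\Longleftrightarrow\quad\HA+\CT+\Gamma\vdash A.$$
\end{corollary}
\begin{proof}
The added axioms are boxed sentences, so the deduction theorem applies to them. Hence the left side holds iff $\EA+\CB\vdash(B\to A)^\Box$ for some finite conjunction $B$ of members of $\Gamma$. Apply Theorem \ref{main}.
\end{proof}

The theory $\HA+\CT$ proves neither Markov's principle $\MP$ nor $\ECT$ (see Section 3.4 of \cite{tr}). This gives two independence results that cannot be read off Flagg's model, since both schemata are Kleene realizable.

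\begin{corollary}
There are instances of $\MP$ and of $\ECT$ whose translations are not provable in $\EA+\CB$.
\end{corollary}

In terms of Kripke models, Theorem \ref{main} lets us prescribe the intuitionistic theory of the root.

\begin{corollary}
Let $k$ be a node of a Kripke model of $\HA+\CT$, with $\M_k$ countable. There is a Kripke model of $\EA+\CB$ with a root $r$ such that $\M_k$ is a substructure of $\M_r$, and $k$ and $r$ force the same sentences with parameters from $\M_k$.
\end{corollary}
\begin{proof}
Let $\Sigma:=\{B^\Box\mid k\Vdash B\}\cup\{\neg A^\Box\mid k\nVdash A\}$. Suppose that $\EA+\CB$ refutes a finite conjunction from $\Sigma$. Then it proves $(B\to A_1\lor\dots\lor A_n)^\Box$, where $k$ forces $B$ and none of the $A_i$. Replace the parameters by variables and apply Theorem \ref{main}. We find that $k$ forces $B\to A_1\lor\dots\lor A_n$, a contradiction.

So by strong completeness, $\Sigma$ holds at the root of a Kripke model of $\EA+\CB$. Since $\Sigma$ implies the diagram of $\M_k$, we may identify $\M_k$ with a substructure of $\M_r$.
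\end{proof}

\subsection{The second construction}
We now work inside the modal theory itself and add a truth condition to the clause for $\Box$. No queries are needed, so we take $\Ans:=\bot$. Then $p\dn Z$ just says that $p$ halts without a query and that its output is in $Z$. Repeat Definition \ref{real} in the modal language, with one change. In clause 4, the condition $a\in[\phi]$ is replaced by
$$a\in[\phi]^+\ :=\ \Box(\phi\land a\in[\phi]).$$
Throughout this subsection, ``realized'' refers to the new definition.

\begin{lemma}\label{qsound}
Let $\TT$ be $\EA+\CB$ or $\EA+\CW$. Every theorem of $\TT$ is realized in $\TT$. Moreover, $\EA$ proves
$$a\in[\exists y\Box\phi(y)]\ \to\ \wit(a)\dn\{\tp{y,b}\mid b\in[\phi(y)]^+\}.$$
\end{lemma}
\begin{proof}
Lemma \ref{rules} holds in $\EA$ with the same proof, provided that $a\in[\phi]$ is replaced by $a\in[\phi]^+$ in statements 5 and 6. The nonmodal axioms and rules are verified as in Theorem \ref{sound}.

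The three modal axioms keep their realizers, because $\EA$ proves:
\begin{enumerate}
\item If $a\in[\phi]^+$, then $a\in[\phi]$.
\item If $a\in[\phi]^+$, then $\bx(a)\in[\Box\phi]^+$.
\item If $a\in[\phi\to\psi]^+$ and $b\in[\phi]^+$, then $a*b\in[\psi]^+$.
\end{enumerate}
For 2, note that $a\in[\phi]^+$ implies $\Box\phi\land\bx(a)\in[\Box\phi]$, and use the axiom $\Box\chi\to\Box\Box\chi$. For necessitation, if $\TT$ proves both $\phi$ and $r\in[\phi]$, then it proves $r\in[\phi]^+$, and hence $\bx(r)\in[\Box\phi]$. In the same way, all theorems of $\EA$ are realized in $\EA$.

Let $Z$ be the set in the second claim, and assume $a\in[\exists y\Box\phi(y)]$. The proof of (\ref{half}) is unchanged, so $\wit(a)$ has an output $m$. If $m\notin Z$, apply (\ref{half}) with $X_c=\N\setminus\{m\}$ to get a contradiction. The logic of $\EA$ is classical, so $m\in Z$.

Finally we realize $\CB$ in $\EA$. Keep the notation of Theorem \ref{church}. Let $d=d(a)$ be a Kleene index that, on input $x$, searches for a complete run of $g(a)\cdot x$ without queries. Assume $a\in[\forall x\exists y\Box\phi]$. For each $x$ the search succeeds, and the output $\tp{y,b}$ of the run satisfies $b\in[\phi(x,y)]^+$. Therefore both $\Box\phi(x,y)$ and $\bx(b)\in[\Box\phi(x,y)]$ hold. So $\EA$ proves
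$$a\in[\forall x\exists y\Box\phi]\ \to\ \Theta(e(d))\land\theta(d)\in[\Theta(e(d))].$$
By necessitation, $a\in[\forall x\exists y\Box\phi]^+$ implies $\theta(d)\in[\Theta(e(d))]^+$. Thus the instance is realized by $\cs(a.\,\pair(e(d),\bx(\theta(d))))$. Since $\CW$ follows from $\CB$ in $\EA$, its instances are realized in $\EA$ as well.
\end{proof}

\begin{theorem}\label{nep}
Let $\TT$ be $\EA+\CB$ or $\EA+\CW$. For all modal sentences of the following forms:
\begin{enumerate}
\item If $\TT\vdash\exists y\Box\phi(y)$, then $\TT\vdash\phi(\bar n)$ for some $n\in\N$.
\item If $\TT\vdash\Box\phi\lor\Box\psi$, then $\TT\vdash\phi$ or $\TT\vdash\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item By Lemma \ref{qsound}, there is a closed term $r$ such that $\TT$ proves $\wit(r)\dn\{\tp{y,b}\mid b\in[\phi(y)]^+\}$. In particular $\TT$ proves the $\Sigma_1$ sentence $\sigma$ saying that $\wit(r)$ halts without a query. Then $\EA+\CB\vdash\sigma^\Box$, and so $\HA+\CT\vdash\sigma$ by Theorem \ref{main}. Theorems of $\HA+\CT$ are Kleene realizable, so $\sigma$ is true. Let $\tp{n,b}$ be the output. $\TT$ verifies this computation, so it proves $\bar b\in[\phi(\bar n)]^+$, and hence $\phi(\bar n)$.
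\item Apply 1 to $\exists y\Box((y=0\to\phi)\land(y\ne0\to\psi))$.
\end{enumerate}
\end{proof}

\section{On the weak form of Epistemic Church's Thesis}\label{weak}
By Theorem \ref{main}, $\EA+\CW\vdash A^\Box$ implies $\HA+\CT\vdash A$. In this section we show that the converse fails. The reason is that $\CW$ allows an index to be guessed and later withdrawn.

We return to Definition \ref{real} and argue classically in the standard model. Let $f:\N\to\N$ have finite support, and let $\Ans(q,v)$ be $v=f(q)$. We write $[\phi]^f$ for the resulting set of realizers. Each process now has at most one complete legal run. Theorems \ref{sound} and \ref{ep} apply, since they hold for every $\Ans$.

\begin{lemma}\label{wsound}
If $\EA+\CW\vdash\psi(\vec x)$, then there is a term $r(\vec x)$ such that $r(\vec n)\in[\psi(\vec n)]^f$ for all $\vec n$ and all $f$ with finite support.
\end{lemma}
\begin{proof}
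By Theorem \ref{sound} and its proof, it suffices to treat an instance of $\CW$. Write its conclusion as $\exists e\,\Theta^-(e)$.

Let $\tau$ range over finite partial functions, and let $\hat\tau$ be the extension of $\tau$ by the value $0$. Let $e(a,\tau)$ be a Kleene index that, on input $x$, runs $\wit(a*x)$ with answers taken from $\hat\tau$ and returns the first component of the output. Let $\trace(p)$ be the process that simulates $p$, passes on its queries, and outputs the resulting complete run.

By the recursion theorem there is a program $\ell$ that, on input $\tp{a,h,\tau}$, continues as $h\cdot\tp{e(a,\tau),\eta,0}$, where
$$\eta:=\Lambda\tp{x,k}.\ \lt{\rho}{\trace(\wit(a*x))}F$$
and $F$ is defined by cases.
\begin{enumerate}
\item If $\rho$ has an exchange $\tp{q,v}$ with $v\ne\hat\tau(q)$, take the first such exchange and let $F$ be $\ell\cdot\tp{a,h,\tau\cup\{\tp{q,v}\}}$.
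\item Otherwise let $F$ be $\lt{u}{\comp(e(a,\tau),x)}\pair(u,\pair(0,(\out(\rho))_1))\cdot k$.
\end{enumerate}

Fix $f$, $c$, $a\in[\forall x\exists y\Box\phi]^f$ and $h\in|\forall e\neg\Theta^-(e)|_c$. We claim that $\ell\cdot\tp{a,h,\tau}\dn X_c$ whenever $\tau\subseteq f$. The proof is by induction on the number of points at which $\hat\tau$ and $f$ differ. It is enough to show $\eta\in|\Theta^-(e(a,\tau))|_c$.

Let $\tp{x,k}\in\|\Theta^-(e(a,\tau))\|_c$. By Theorem \ref{ep}, $\wit(a*x)$ has a complete legal run $\rho$, whose output $\tp{y,b}$ satisfies $b\in[\phi(x,y)]^f$. In case 1, the enlarged table is contained in $f$ and differs from $f$ at fewer points, so $F\dn X_c$ by the induction hypothesis. In case 2, $\rho$ is also the run with answers from $\hat\tau$. So $e(a,\tau)$ halts on $x$ with value $y$, and $F\dn X_c$ by Lemma \ref{rules}. This proves the claim.

Hence $\cs(a.\,\Lambda\tp{h,j}.\,\ell\cdot\tp{a,h,\varnothing})$ realizes the instance, and this term does not depend on $f$.
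\end{proof}

\begin{lemma}\label{boxfree}
If a sentence $\phi$ does not contain $\Box$ and $[\phi]^f$ is nonempty, then $\phi$ is true.
\end{lemma}
\begin{proof}
Take $c$ with $X_c=\varnothing$. Then $|\psi|_c$ is $\N$ if $\|\psi\|_c$ is empty, and it is empty otherwise. By induction on $\Box$-free sentences $\psi$, the set $\|\psi\|_c$ is empty iff $\psi$ is true.
\end{proof}

\begin{theorem}
There is an instance of $\CT$ whose translation is not provable in $\EA+\CW$.
\end{theorem}
\begin{proof}
Let $\Bad(n,x,u)$ say that $x$ is a complete run of $n\cdot n$ in which all answers are $0$, that $T((\out(x))_0,x,u)$ holds, and that $U(u)=0$. This relation is primitive recursive, and for each $n$ it holds for at most one pair $x,u$. Put $f_n(x):=u+1$ if $\Bad(n,x,u)$, and $f_n(x):=0$ if there is no such $u$. Each $f_n$ has finite support.

Let $R(n,x,y,w)$ be an equation expressing
$$(y=0\to\neg\Bad(n,x,w))\land(y\ne0\to\Bad(n,x,y-1)).$$
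Then $A(n,x,y):=\forall w\,R(n,x,y,w)$ is true iff $y=f_n(x)$. Put
$$\chi(n,e):=\forall x\exists u\,\big(T(e,x,u)\land A(n,x,U(u))\big).$$
Suppose that $\EA+\CW$ proves the translation of $\forall x\exists yA\to\exists e\chi$. Both $A$ and $\chi$ are built from equations by $\land$, $\forall$ and $\exists$. Reading them as $\Box$-free modal formulas, we obtain
$$\EA+\CW\vdash\Box\forall x\exists y\Box A(n,x,y)\to\exists e\Box\chi(n,e).$$
Let $r(n)$ be the term given by Lemma \ref{wsound} for this formula.

If $A(n,x,y)$ is true, then $\|A(n,x,y)\|_c$ is empty for every $c$, so $0$ realizes it. Hence for every $n$ the number
$$s:=\bx\Big(\gen\big(x.\,\now(\lt{y}{\ask(x)}\ret(\pair(y,\bx(0))))\big)\Big)$$
belongs to $[\Box\forall x\exists y\Box A(n,x,y)]^{f_n}$.

Now let $n:=\Lambda m.\,\wit(r(m)*s)$. By Theorem \ref{ep} and Lemma \ref{boxfree}, the process $n\cdot n$ has a complete run with answers from $f_n$, and its output $\tp{e,b}$ makes $\chi(n,e)$ true. That is, $e$ is an index of $f_n$.

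If $n\cdot n$ had no complete run with all answers $0$, then $f_n$ would be identically $0$, and the run just found would be such a run. So there is one; call it $x$. The queries in $x$ are smaller than $x$, and $f_n$ vanishes except possibly at $x$. Therefore $x$ is the run with answers from $f_n$, and $e=(\out(x))_0$. By the definition of $f_n$, we have $f_n(x)\neq0$ iff the index $e$ gives the value $0$ at $x$. This is impossible, because $e$ is an index of $f_n$.
\end{proof}

In particular, $\EA+\CW$ does not prove $\CB$.

\section{Concluding remarks and open problems}
We have shown that $\EA+\CB$ stands to $\HA+\CT$ exactly as $\EA$ stands to $\HA$. For the weak form of the thesis, the intuitionistic part is a proper subtheory of $\HA+\CT$, but we have not identified it.
\begin{problem}
Find a natural axiomatization of $\{A\mid\EA+\CW\vdash A^\Box\}$.
\end{problem}

In Theorem \ref{church}, $\CT$ is used to select one legal run out of many, even when the relation $\phi$ is functional. So the proof does not apply to the version $\CT!$ of Church's thesis whose premise asserts unique existence. Lifschitz \cite{li} showed that this version is strictly weaker than $\CT$. Let $\CB!$ be the restriction of $\CB$ to the premise $\Box\forall x\exists!y\,\Box\phi(x,y)$.
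\begin{problem}
Does $\EA+\CB!\vdash A^\Box$ imply $\HA+\CT!\vdash A$?
\end{problem}

\end{document}
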